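\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{df}[thm]{Definition}

\newcommand{\F}{\mathbb{F}_p}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\rto}{\rightarrow}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[Finite lattices and finite $p$-groups]{Every finite lattice embeds into the subgroup lattice of a finite $p$-group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Pudl\'ak and T\r{u}ma places every finite lattice inside the subgroup lattice of a finite symmetric group. We show that, for every prime $p$, a finite $p$-group suffices. Its exponent can be chosen to divide $p^2$ (or $8$, if $p=2$), and its nilpotency class to be polynomial in $p$ and the size of the lattice. The proof builds a finite commutative local algebra in which the join relations of the lattice hold linearly, up to terms of higher degree. It does not use the theorem of Pudl\'ak and T\r{u}ma, and so gives a new proof of it. For every $c$, we also give a closure system on $3c+1$ points whose lattice does not embed into the subgroup lattice of any nilpotent group of class at most $c$.
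\end{abstract}

\maketitle

\section{Introduction}

In \cite{W}, P.~Whitman proved that every lattice embeds into a partition lattice, and hence into the lattice $\Sub(G)$ of subgroups of some group $G$. The finite version remained open for some thirty years, until P.~Pudl\'ak and J.~T\r{u}ma \cite{PT} embedded every finite lattice into a finite partition lattice. The groups obtained from their theorem are symmetric groups, and one may ask how far $G$ can be restricted. V.B.~Repnitskii showed that all lattices can be represented in free Burnside groups of large odd exponent \cite{R96}, and in locally finite $p$-groups \cite{R23}. These results do not provide a finite group for a finite lattice.

Our aim is to answer the question that lies between these theorems: \emph{does every finite lattice embed into the subgroup lattice of a finite $p$-group?} We prove that it does, for every prime $p$, and that the exponent of the group can be bounded independently of the lattice. To our knowledge, the answer was not known even for finite solvable groups.

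The answer for semigroups is different. A lattice embeds into the subsemigroup lattice of a finite nilpotent semigroup only if it is lower bounded, that is, has no $D$-cycles \cite{R93}. These cycles are the main obstacle in our setting as well.

We phrase one step, concerning joins, in terms of the $D$-basis of K.~Adaricheva, J.B.~Nation and R.~Rand \cite{ANR}. It describes a finite lattice by the order on its join-irreducibles and by the covers that cannot be refined, and it computes every closure in one ordered pass. In section \ref{algebra} we use the pairs that witness the $D$-relation to define a commutative algebra, which we call the $D$-\emph{algebra} of the lattice, with one subalgebra for each lattice element.

For systems without $D$-cycles, the implications are arranged in \cite{ANR} by the rank of their elements. In section \ref{joins} we use an induction on the degree in the algebra, which resembles this ordering: each join is correct up to terms of higher degree, and nilpotency disposes of the error. This shows that joins are preserved. Meets are treated in section \ref{meets}.

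In section \ref{groups} we pass from subalgebras to groups of $3\times 3$ matrices and obtain the main result, Theorem \ref{main}. The theorem of Pudl\'ak and T\r{u}ma is one of its corollaries. Section \ref{class} shows that the nilpotency class, unlike the exponent, cannot be bounded.

Our results concern sublattices. The finite lattice representation problem, which concerns intervals in subgroup lattices, is a different question; see \cite{DM} for its history and \cite{OA} for a recently announced negative solution. The next section collects what we need about closure systems. General references are \cite{FJN} for lattices and \cite{S} for subgroup lattices.

\section{Closure systems and the $D$-basis}\label{basis}

Throughout, $p$ is a prime and $L$ is a finite lattice with $n\geq 2$ elements. Let $J$ and $M$ be its sets of join-irreducible and meet-irreducible elements, and put $J(x)=\{j\in J: j\leq x\}$. Then $\phi(Y)=J(\bigvee Y)$ is a closure operator on $J$, whose closed sets are the sets $J(x)$.

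For $Y,Z\subseteq J$, we write $Z\ll Y$ if every element of $Z$ lies below some element of $Y$. The set $Y$ is a \emph{cover} of $j\in J$ if $j\leq\bigvee Y$, while $j\not\leq y$ for all $y\in Y$. A cover $Y$ is \emph{minimal} if every cover $Z\ll Y$ of $j$ contains $Y$. The $D$-\emph{basis} consists of the implications $j\rto i$ for $i<j$ in $J$, called its \emph{binary part}, and the implications $Z\rto j$, where $Z$ is a minimal cover of $j$. One writes $jDi$ if $i$ belongs to a minimal cover of $j$.

For every cover $Y$ of $j$ there is a minimal cover $Z\ll Y$ of $j$ \cite[Section 4]{ANR}. This makes the $D$-basis \emph{ordered direct}: once the binary part has been applied, a single pass through the other implications gives the closure. We use this property in the following form.

\begin{lem}[{\cite[Section 6]{ANR}}]\label{direct}
Suppose $Y\subseteq J$ respects the binary part of the $D$-basis. Then every $j\in\phi(Y)\setminus Y$ has a minimal cover $Z\subseteq Y$.
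\end{lem}

For $j\in J$, write $j\nearrow m$ if $m$ is maximal in $\{x\in L: j\not\leq x\}$; such an $m$ lies in $M$. For $m\in M$, write $m\searrow i$ if $i$ is minimal in $\{x\in L: x\not\leq m\}$; such an $i$ lies in $J$. These arrows witness the $D$-relation: $jDi$ holds iff $i\neq j$ and $j\nearrow m\searrow i$ for some $m$, see \cite{FJN,ANV}. Put
\[
E=\{(j,m)\in J\times M:\ j\nearrow m\ \text{ or }\ m\searrow j\}.
\]
Since $L$ is finite, the following hold for $j\in J$, $m\in M$ and $x\in L$:
\begin{itemize}
\item[(A1)] if $j\not\leq x$, then $x\leq m'$ for some $m'$ with $j\nearrow m'$;
\item[(A2)] if $x\not\leq m$, then $i\leq x$ for some $i$ with $m\searrow i$;
\item[(A3)] if $(j,m)\in E$, then $j\not\leq m$.
\end{itemize}
Taking $x=0$ and $x=1$, we see that every $j\in J$ and every $m\in M$ occurs in a pair from $E$.

\begin{lem}\label{cover}
If $Z$ is a minimal cover of $j$ and $(j,m)\in E$, then there are $z\in Z$ and $i\leq z$ with $(i,m)\in E$.
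\end{lem}
\begin{proof}
We have $j\leq \bigvee Z$ and $j\not\leq m$, so $z\not\leq m$ for some $z\in Z$. Apply (A2) to $z$.
\end{proof}

\begin{exm}\label{pentagon}
Let $J=\{1,2,3\}$, with the $D$-basis $2\rto 1$, $\{1,3\}\rto 2$. The lattice of closed sets is the pentagon, and its meet-irreducibles are $m_1=\{1\}$, $m_2=\{1,2\}$ and $m_3=\{3\}$. Here
\[
E=\{(1,m_3),\ (2,m_1),\ (2,m_3),\ (3,m_1),\ (3,m_2)\}.
\]
The minimal cover $\{1,3\}$ of $2$ appears as the two paths $2\nearrow m_3\searrow 1$ and $2\nearrow m_1\searrow 3$.
\end{exm}

\section{The $D$-algebra}\label{algebra}

By an \emph{algebra} we mean a commutative associative $\F$-algebra with identity. Subalgebras contain the identity.

Let $I=E\times\{1,2\}$. A \emph{triple} over an algebra $Q$ is a list $(u,v,w)$ of two vectors $u,v\in Q^I$ and a matrix $w\in Q^{I\times I}$, in which the $p$-th power of every entry is zero. We denote by $w[k]\in Q^I$ the row of $w$ with index $k\in I$, and by $u\otimes v$ the matrix with entries $u_kv_l$. Two triples $(u,v,w)$ and $(u',v',w')$ are \emph{tied} if
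\begin{equation}\label{tie}
w-w'=u\otimes(v-v')=u'\otimes (v-v').
\end{equation}
This relation is reflexive and symmetric, but in general it is not transitive.

We first define an auxiliary algebra $B$ by a presentation. Its generators are the entries of $u_e$, $v_e$ and $w_e$, for $e\in E$. Its relations say that
\begin{itemize}
\item[(B1)] each $t_e=(u_e,v_e,w_e)$ is a triple;
\item[(B2)] $t_{(i,m)}$ and $t_{(j,m)}$ are tied, whenever $(i,m),(j,m)\in E$.
\end{itemize}
We say that the entries of $t_{(j,m)}$ \emph{belong to} $j$. For $Y\subseteq J$, let $B_Y$ be the subalgebra generated by all entries that belong to elements of $Y$. In particular, $B_\emptyset=\F$.

For each $j\in J$, define an $I\times I$ matrix $\Delta_j$ over $B_{\{j\}}$ as follows. If $e\in E$ has first coordinate $j$, put
\begin{equation}\label{defect}
\Delta_j[e,1]=u_e-\sum_{m:\,j\nearrow m}w_{(j,m)}[e,1],\qquad
\Delta_j[e,2]=v_e-\sum_{m:\,j\nearrow m}w_{(j,m)}[e,2].
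\end{equation}
All other rows of $\Delta_j$ are zero.

\begin{df}
The $D$-\emph{algebra} of $L$ is the quotient $R$ of $B$ by the ideal generated by the entries of all the matrices $\Delta_j$. Let $\pi:B\rto R$ be the quotient map. For $x\in L$, put $R_x=\pi(B_{J(x)})$.
\end{df}

We keep the names $u_e,v_e,w_e$ for the images in $R$. All the relations hold when every generator is replaced by $0$. Hence $R=\F\oplus\mm$, where $\mm$ is spanned by the non-empty products of generators. The map $r\mapsto r^p$ is a ring endomorphism that kills the generators, so
\begin{equation}\label{frob}
r^p=0\quad\text{for all } r\in\mm.
\end{equation}
As there are finitely many generators, $R$ is finite and $\mm$ is nilpotent. The map $x\mapsto R_x$ preserves order, with $R_0=\F$ and $R_1=R$.

\begin{exm}
In Example \ref{pentagon}, the triples $t_{(2,m_3)}$ and $t_{(1,m_3)}$ are tied, and so are $t_{(2,m_1)}$ and $t_{(3,m_1)}$. Thus, up to quadratic terms, both matrices that belong to $2$ are supplied by the cover $\{1,3\}$. The quadratic terms cannot be omitted. If \eqref{tie} were replaced by $w=w'$, the subalgebras of the join-irreducibles $2$ and $3$ would share the entries of $w_{(2,m_1)}$, although the meet of these two elements is $0$.
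\end{exm}

\begin{rem}
Two familiar devices enter the definition. In \eqref{defect}, a vector attached to $j$ is split into summands, one for each maximal closed set that misses $j$. This is the secret sharing scheme of M.~Ito, A.~Saito and T.~Nishizeki \cite{ISN}. The quadratic term in \eqref{tie} comes from the multiplication in a Heisenberg group. The two can be combined because a matrix has $|I|=2|E|$ rows, one for each of the vectors $u_e$ and $v_e$.
\end{rem}

\section{Ordering by rank versus ordering by degree}\label{joins}

It would be simpler to choose one element $g_j\in\mm$ for each $j$, and to realize an implication $Z\rto j$ by making $g_j$ a multiple of $\prod_{z\in Z}g_z$. However, a $D$-cycle through $j$ would then give $g_j\in g_j\mm$, whence $g_j=0$. Such a construction needs the rank function of \cite[Section 9]{ANR}, which exists only in the absence of $D$-cycles. In the $D$-algebra we can use induction on the degree instead, as in the proof of Nakayama's lemma.

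\begin{lem}\label{generate}
Let $x\in L$, and let $E'\subseteq E$ consist of pairs with first coordinate in $J(x)$. Suppose that for every $(j,m)\in E$ with $j\leq x$ there is a pair $(i,m)\in E'$. Then the entries of the matrices $w_e$, $e\in E'$, generate $R_x$.
\end{lem}
\begin{proof}
Let $N=R_x\cap\mm$. It is spanned by the non-empty products of generators that belong to elements of $J(x)$. Let $N'\subseteq N$ be the span of the non-empty products of entries of $w_e$, $e\in E'$.

Take $(j,m)\in E$ with $j\leq x$, and choose $(i,m)\in E'$. Since $i,j\leq x$, equation \eqref{tie} shows that the entries of $w_{(j,m)}-w_{(i,m)}$ lie in $N^2$. Hence the entries of $w_{(j,m)}$ lie in $N'+N^2$. Since $\Delta_j=0$ in $R$, the vectors $u_{(j,m)}$ and $v_{(j,m)}$ are sums of rows of matrices that belong to $j$, so their entries also lie in $N'+N^2$. Therefore $N=N'+N^2$.

Multiplying $k$ elements of $N$, we get $N^k\subseteq N'+N^{k+1}$ for all $k\geq 1$. By induction, $N=N'+N^k$ for all $k$. As $N$ is nilpotent, $N=N'$.
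\end{proof}

\begin{prop}\label{join}
For all $a,b\in L$, the algebra $R_{a\vee b}$ is generated by $R_a\cup R_b$.
\end{prop}
\begin{proof}
The set $Y=J(a)\cup J(b)$ respects the binary part of the $D$-basis, and $\phi(Y)=J(a\vee b)$. Let $E'=\{(i,m)\in E: i\in Y\}$, and take $(j,m)\in E$ with $j\leq a\vee b$. If $j\in Y$, then $(j,m)\in E'$. Otherwise, $j$ has a minimal cover $Z\subseteq Y$ by Lemma \ref{direct}. Lemma \ref{cover} gives $(i,m)\in E$ with $i$ below an element of $Z$, so that $(i,m)\in E'$. Thus Lemma \ref{generate} applies to $x=a\vee b$, and the generators it provides lie in $R_a\cup R_b$.
\end{proof}

\begin{cor}\label{size}
Let $d=4|M||E|^2$, so that $d\leq 4n^5$. Then $\dim R\leq p^d$ and $\mm^{(p-1)d+1}=0$.
\end{cor}
\begin{proof}
Apply Lemma \ref{generate} to $x=1$, with one pair in $E'$ for each $m\in M$. It shows that $R$ is generated by $|M||I|^2=d$ elements of $\mm$, each with zero $p$-th power.
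\end{proof}

\section{Intersections of subalgebras}\label{meets}

We compute intersections in $B$ first, and then carry the result over to $R$. The first lemma says that tied triples have no non-constant polynomial invariant in common.

\begin{lem}\label{constant}
Let $f$ and $f'$ be polynomials over $\F$ in the entries of a triple. Suppose that $f(t)=f'(t')$ for all tied triples $t,t'$ over all algebras. Then there is $\lambda\in\F$ such that $f(t)=\lambda$ for every triple $t$.
\end{lem}
\begin{proof}
Monomials divisible by the $p$-th power of a variable vanish on triples, so we may assume that $f$ has degree less than $p$ in each variable. Put $h(w)=f(0,0,w)$. Both $(u,v,w)$ and $(0,0,w)$ are tied to $(0,v,w)$. Hence, for every triple,
\[
f(u,v,w)=f'(0,v,w)=h(w).
\]
Next, $(u,v,w+u\otimes v)$ is a triple, and both it and $(u,0,w)$ are tied to $(u,0,w)$. It follows that
\begin{equation}\label{shift}
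h(w+u\otimes v)=f'(u,0,w)=h(w).
\end{equation}

Let $Q$ be the polynomial algebra in $\alpha$, $\beta$ and the entries of a matrix $w$, factored by $\alpha^2$, $\beta^2$ and the $p$-th powers of these entries. Fix $k,l\in I$. Let $u$ have $\alpha$ in position $k$, let $v$ have $\beta$ in position $l$, and let all their other entries be zero. Since $(\alpha\beta)^2=0$, equation \eqref{shift} becomes $\alpha\beta\,\partial h/\partial w_{kl}=0$ in $Q$. The degree of $h$ in each variable is less than $p$. Therefore $\partial h/\partial w_{kl}$ is the zero polynomial, and $h$ does not involve $w_{kl}$. As $k$ and $l$ were arbitrary, $h$ is constant.
\end{proof}

\begin{lem}\label{boolean}
$B_Y\cap B_{Y'}=B_{Y\cap Y'}$ for all $Y,Y'\subseteq J$.
\end{lem}
\begin{proof}
Each relation of $B$ involves only one $m\in M$. Hence $B$ is the tensor product, over $m\in M$, of the algebras presented by the generators and relations that involve $m$, and $B_Y$ is the tensor product of the corresponding subalgebras. For subspaces of vector spaces we have
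\[
(U\otimes V)\cap(U'\otimes V')=(U\cap U')\otimes(V\cap V').
\]
So it is enough to prove the statement in one factor.

Fix $m$, let $C$ be its factor, and let $T=\{j:(j,m)\in E\}$. Write $t_j$ for $t_{(j,m)}$, and define $C_Y$ for $Y\subseteq T$ in the same way as $B_Y$. Any assignment of pairwise tied triples over an algebra $Q$ to the $t_j$ extends to a homomorphism $C\rto Q$. In particular, for $Y\subseteq T$ and $s\in T$, there is an endomorphism $\rho_{Y,s}$ of $C$ that fixes $t_j$ for $j\in Y$ and sends all other $t_j$ to $t_s$. It fixes $C_Y$ pointwise and maps $C_{Y'}$ into $C_{(Y\cap Y')\cup\{s\}}$. Thus
\begin{equation}\label{onemore}
C_Y\cap C_{Y'}\subseteq C_{(Y\cap Y')\cup\{s\}}\quad\text{for all } Y,Y'\subseteq T \text{ and } s\in T.
\end{equation}
If $Y\cap Y'\neq\emptyset$, take $s\in Y\cap Y'$, and we are done. The statement is also clear when $Y$ or $Y'$ is empty.

In the remaining case, $Y$ and $Y'$ are disjoint and $T$ has two distinct elements $s,s'$. Let $g\in C_Y\cap C_{Y'}$. By \eqref{onemore}, we have $g=f(t_s)=f'(t_{s'})$ for some polynomials $f,f'$. Given tied triples $t,t'$ over an algebra $Q$, consider the homomorphism $C\rto Q$ that sends $t_s$ to $t$ and all other $t_j$ to $t'$. Applying it to $g$, we get $f(t)=f'(t')$. By Lemma \ref{constant}, $g\in\F=C_\emptyset$.
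\end{proof}

The equation $\Delta_j=0$ can be enforced by correcting the matrices attached to a single $m$, and any $m$ with $j\nearrow m$ will serve. Each choice gives a copy of $R$ inside $B$.

\begin{lem}\label{section}
Let $\mu:J\rto M$ be any map such that $j\nearrow\mu(j)$ for all $j$. Then there is a homomorphism $\sigma:R\rto B$ such that
\begin{itemize}
\item[(a)] $\pi\sigma$ is the identity on $R$;
\item[(b)] $\sigma(u_e)=u_e$ for all $e\in E$;
\item[(c)] $\sigma(R_x)\subseteq B_{J\setminus\{j\}}$ whenever $x\leq\mu(j)$.
\end{itemize}
\end{lem}
\begin{proof}
Define an endomorphism $\tau$ of $B$ by
\[
\tau(u_e)=u_e,\qquad \tau(v_e)=v_e,\qquad
\tau(w_{(i,m)})=w_{(i,m)}+\sum_{k\in J:\ \mu(k)=m}\Delta_k.
\]
The entries of $\Delta_k$ are linear forms in the generators, so (B1) is preserved. The added matrix depends on $m$ but not on $i$, so (B2) is preserved. Hence $\tau$ is well defined.

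We claim that $\tau(\Delta_j)=0$. Let $e\in E$ have first coordinate $j$, and let $\nu\in\{1,2\}$. By \eqref{defect},
\[
\tau(\Delta_j[e,\nu])=\Delta_j[e,\nu]-\sum_{m:\,j\nearrow m}\ \sum_{k:\,\mu(k)=m}\Delta_k[e,\nu].
\]
The row $\Delta_k[e,\nu]$ is zero for $k\neq j$. The index $k=j$ occurs in the double sum exactly once, for $m=\mu(j)$. This proves the claim.

Consequently, $\tau=\sigma\pi$ for a homomorphism $\sigma:R\rto B$, and (b) holds. We have $\pi\tau=\pi$, because $\pi(\Delta_k)=0$ for all $k$. As $\pi$ is onto, (a) follows.

For (c), let $x\leq\mu(j)$, and take $(i,m)\in E$ with $i\leq x$. Then $i\leq\mu(j)$, so (A3) gives $i\neq j$ and $m\neq\mu(j)$. Hence $\Delta_j$ is not among the matrices added to $w_{(i,m)}$, and all entries of $\tau(t_{(i,m)})$ lie in $B_{J\setminus\{j\}}$. These entries generate $\tau(B_{J(x)})=\sigma(R_x)$.
\end{proof}

\begin{thm}\label{alg}
The map $x\mapsto R_x$ embeds $L$ into the lattice of subalgebras of $R$.
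\end{thm}
\begin{proof}
Joins are preserved by Proposition \ref{join}. For meets, let $a,b\in L$ and $g\in R_a\cap R_b$. If $j\not\leq a\wedge b$, then $j\not\leq a$ or $j\not\leq b$. By (A1), we can choose $\mu(j)$ with $j\nearrow\mu(j)$ so that $a\leq\mu(j)$ or $b\leq\mu(j)$. For $j\leq a\wedge b$, choose any $\mu(j)$ with $j\nearrow\mu(j)$. Let $\sigma$ be given by Lemma \ref{section}. By (c) and Lemma \ref{boolean},
\[
\sigma(g)\in\bigcap_{j\not\leq a\wedge b}B_{J\setminus\{j\}}=B_{J(a\wedge b)}.
\]
Therefore $g=\pi\sigma(g)\in R_{a\wedge b}$. The inclusion $R_{a\wedge b}\subseteq R_a\cap R_b$ is clear.

It remains to prove that $a\not\leq b$ implies $R_a\not\subseteq R_b$. Take $j\in J$ with $j\leq a$ and $j\not\leq b$, choose $\mu$ with $b\leq\mu(j)$, and let $\sigma$ be the corresponding homomorphism. Let $g\in B_{\{j\}}$ be an entry of $u_{(j,\mu(j))}$, so that $\pi(g)\in R_a$. If $\pi(g)\in R_b$, then (b) and (c) give
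\[
g=\sigma\pi(g)\in B_{\{j\}}\cap B_{J\setminus\{j\}}=\F.
\]
This is impossible. Indeed, there is a homomorphism $B\rto\F[\alpha]/(\alpha^2)$ that sends every entry of every $u_e$ to $\alpha$, and all other generators to $0$.
\end{proof}

\section{From subalgebras to subgroups}\label{groups}

Every subalgebra $S$ of $R$ has the form $\F\oplus\mm_S$, where $\mm_S=S\cap\mm$. Let $\Gamma(S)$ be the kernel of the reduction map $\SL_3(S)\rto\SL_3(\F)$. It consists of the matrices $1+A$ of determinant $1$, where $A$ has entries in $\mm_S$.

For $k\neq l$, let $\varepsilon_{kl}(r)$ be the elementary matrix with $r$ in position $(k,l)$. Put $h_1(q)=\diag(q,q^{-1},1)$ and $h_2(q)=\diag(1,q,q^{-1})$. We use the standard identities
\begin{gather}
\varepsilon_{kl}(r)\varepsilon_{kl}(s)=\varepsilon_{kl}(r+s),\qquad
[\varepsilon_{ki}(r),\varepsilon_{il}(s)]=\varepsilon_{kl}(rs),\label{steinberg}\\
\varepsilon_{12}(r)\varepsilon_{21}(s)=\varepsilon_{21}(s/q)\,h_1(q)\,\varepsilon_{12}(r/q),\label{gauss}
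\end{gather}
where $i,k,l$ are distinct, $r,s\in\mm$ and $q=1+rs$. The same computation in positions $2,3$ gives the analogue of \eqref{gauss} for $h_2$.

\begin{lem}\label{SL}
The map $S\mapsto\Gamma(S)$ embeds the lattice of subalgebras of $R$ into $\Sub(\Gamma(R))$.
\end{lem}
\begin{proof}
The map evidently preserves intersections. It is one-to-one, since $\mm_S=\{r\in\mm:\varepsilon_{12}(r)\in\Gamma(S)\}$.

Let $T$ be the subalgebra generated by $S\cup S'$, put $N=\mm_T$, and let $H\leq\Gamma(T)$ be the subgroup generated by $\Gamma(S)\cup\Gamma(S')$. We must show that $H=\Gamma(T)$. When Gaussian elimination is applied to a matrix from $\Gamma(T)$, all pivots lie in the group $1+N$, and all multipliers lie in $N$. Hence $\Gamma(T)$ is generated by the matrices $\varepsilon_{kl}(r)$ with $r\in N$, together with $h_1(q)$ and $h_2(q)$ for $q\in 1+N$.

Consider the set of those $r\in N$ for which all six matrices $\varepsilon_{kl}(r)$ lie in $H$. It contains $\mm_S\cup\mm_{S'}$, and by \eqref{steinberg} it is closed under sums and products. So it equals $N$.

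Now let $U=\{q\in 1+N: h_1(q),h_2(q)\in H\}$. This subgroup of $1+N$ contains $1+\mm_S$ and $1+\mm_{S'}$. By \eqref{gauss} and its analogue, it also contains $1+rs$ for all $r,s\in N$. The factor $(1+N^k)/(1+N^{k+1})$ is isomorphic to the additive group $N^k/N^{k+1}$. For $k=1$, the latter is generated by the images of $\mm_S$ and $\mm_{S'}$. For $k\geq 2$, it is generated by the products $rs$ with $r\in N^{k-1}$ and $s\in N$. Thus $1+N^k\subseteq U\cdot(1+N^{k+1})$ for all $k\geq 1$. Since $N$ is nilpotent, $U=1+N$, and so $H=\Gamma(T)$.
\end{proof}

\begin{thm}\label{main}
Let $L$ be a finite lattice with $n\geq 2$ elements, and let $p$ be a prime. There are a finite $p$-group $P$ and a lattice embedding $L\rto\Sub(P)$ that sends $0$ to the trivial subgroup and $1$ to $P$. Moreover, with $d=4|M||E|^2\leq 4n^5$,
\begin{itemize}
\item[(a)] the order of $P$ is at most $p^{8p^d}$;
\item[(b)] the nilpotency class of $P$ is at most $(p-1)d$;
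\item[(c)] the exponent of $P$ divides $p^2$ if $p$ is odd, and divides $8$ if $p=2$.
\end{itemize}
\end{thm}
\begin{proof}
Let $P=\Gamma(R)$. By Theorem \ref{alg} and Lemma \ref{SL}, the map $x\mapsto\Gamma(R_x)$ is an embedding. It preserves the bounds, because $R_0=\F$ and $R_1=R$.

(a) For $1+A\in P$, eight entries of $A$ can be chosen freely in $\mm$. The entry in position $(3,3)$ is then determined by $\det(1+A)=1$, since its cofactor is a unit, and it also lies in $\mm$. Hence $|P|=|\mm|^8$, which is a power of $p$. Now use Corollary \ref{size}.

(b) Let $P_k$ be the normal subgroup of matrices congruent to the identity modulo $\mm^k$. If $1+A\in P_k$ and $1+A'\in P$, then $AA'-A'A$ has entries in $\mm^{k+1}$. Hence $[P_k,P]\leq P_{k+1}$. We have $P_1=P$, and $P_{(p-1)d+1}$ is trivial by Corollary \ref{size}.

(c) Let $1+A\in P$. By the Cayley--Hamilton theorem, $A^3=c_2A^2+c_1A+c_0$ for some $c_0,c_1,c_2\in\mm$. Raise this equation to the power $p$ in the commutative ring $R[A]$ of characteristic $p$. By \eqref{frob}, we obtain $A^{3p}=0$. Therefore $(1+A)^q=1+A^q=1$ for every power $q$ of $p$ with $q\geq 3p$.
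\end{proof}

The first consequence is the theorem of Pudl\'ak and T\r{u}ma, with additional control over the blocks.

\begin{cor}
Every finite lattice embeds into the partition lattice of a finite set in such a way that, in each partition of the image, all blocks have the same size, and this size is a power of $p$.
\end{cor}
\begin{proof}
Sending a subgroup of $P$ to the partition of $P$ into its left cosets is a lattice embedding.
\end{proof}

\begin{cor}
If a universal sentence in the language of lattices holds in $\Sub(P)$ for all finite $p$-groups $P$ that satisfy Theorem \ref{main}(c), then it holds in all lattices. In particular, this applies to identities and quasi-identities.
\end{cor}
\begin{proof}
Suppose the sentence fails in a lattice $K$ under some substitution. Let $V$ be the finite set of values of all its subterms. The join-subsemilattice generated by $V\cup\{\bigwedge V\}$ is a finite lattice. Its joins are those of $K$, and a meet agrees with the meet in $K$ whenever the latter lies in $V$. So the sentence fails in this finite lattice, and hence in some $\Sub(P)$.
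\end{proof}

\section{Bounded exponent versus bounded nilpotency class}\label{class}

The exponent in Theorem \ref{main} does not depend on $L$, while the bound on the class does. We now show that some dependence is necessary.

\begin{exm}\label{Lc}
For $c\geq 1$, let $X=\{x_1,y_1,\dots,x_c,y_c,z_0,\dots,z_c\}$, and consider the implications
\[
\{x_1,y_1\}\rto X,\quad\dots,\quad\{x_c,y_c\}\rto X,\qquad\{z_0,\dots,z_c\}\rto X.
\]
The closed sets are $X$ and the sets that contain none of the premises. Let $L_c$ be their lattice. It has $D$-cycles, for instance $x_1Dz_0Dx_1$.
\end{exm}

\begin{prop}\label{lower}
If $G$ is a nilpotent group of class at most $c$, finite or not, then every lattice homomorphism $L_c\rto\Sub(G)$ is constant.
\end{prop}
\begin{proof}
Denote the image of a closed set $Y$ by $G_Y$. We may assume that $G=G_X$. Let $\gamma_k$ be the $k$-th term of the lower central series of $G$. We prove that $\gamma_k\leq G_\emptyset$ for $k=c+1,c,\dots,1$; the case $k=1$ is the statement. The group $\gamma_{c+1}$ is trivial, so let $1\leq k\leq c$ and assume that $\gamma_{k+1}\leq G_\emptyset$.

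Write $H=G/\gamma_2$ additively, and let $H_Y$ be the image of $G_Y$ in $H$. Since joins are preserved,
\[
H=H_{\{z_0\}}+\dots+H_{\{z_c\}}\quad\text{and}\quad H=H_{\{x_s\}}+H_{\{y_s\}}\quad(1\leq s\leq c).
\]
Take $h\in H_{\{z_i\}}$, and write $h=h'+h''$ with $h'\in H_{\{x_s\}}$ and $h''\in H_{\{y_s\}}$. Then also $h'\in H_{\{y_s,z_i\}}$ and $h''\in H_{\{x_s,z_i\}}$. Thus, for each $s$, the group $H$ is generated by the subgroups $H_{\{a\}}\cap H_{\{b,z_i\}}$, where $\{a,b\}=\{x_s,y_s\}$ and $0\leq i\leq c$.

The left-normed commutator of weight $k$ induces a multi-additive map $H^k\rto\gamma_k/\gamma_{k+1}$, whose values generate $\gamma_k/\gamma_{k+1}$; for $k=1$ it is the identity map. It follows that $\gamma_k/\gamma_{k+1}$ is generated by the values $[h_1,\dots,h_k]$ in which
\[
h_s\in H_{\{a_s\}}\cap H_{\{b_s,z_{i_s}\}},\qquad \{a_s,b_s\}=\{x_s,y_s\}\qquad(1\leq s\leq k).
\]
For such a value, put $Y=\{a_1,\dots,a_k\}$ and $Y'=\{b_1,\dots,b_k,z_{i_1},\dots,z_{i_k}\}$. These sets are disjoint, and both are closed, because $k\leq c$. We can choose representatives of all the $h_s$ in $G_Y$, and also in $G_{Y'}$. This gives $g\in G_Y$ and $g'\in G_{Y'}$ that represent the same element $[h_1,\dots,h_k]$ of $\gamma_k/\gamma_{k+1}$. Since $\gamma_{k+1}\leq G_\emptyset\leq G_{Y'}$, we get $g\in G_Y\cap G_{Y'}=G_\emptyset$. Hence $\gamma_k\leq G_\emptyset$.
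\end{proof}

\begin{cor}
For $p=3$, the exponent $9$ in Theorem \ref{main} is the least possible.
\end{cor}
\begin{proof}
By a theorem of F.~Levi and B.L.~van der Waerden \cite{LW}, every group of exponent $3$ is nilpotent of class at most $3$. So $L_3$ does not embed into its subgroup lattice.
\end{proof}

We do not know whether exponent $4$, or exponent $p$ for $p\geq 5$, is enough. By Theorem \ref{main}(b), our groups have derived length $O(\log pn)$, and we leave open whether the derived length can be bounded by a constant.

\end{document}
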